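\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Arm}{Arm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A mass gap for the Lorentz mirror model with loop weight $n\ge9$ at low mirror density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lorentz mirror model on $\ZZ^2$ is conjectured to be massive whenever its loop weight $n$ exceeds $2$. In the presence of crossings this has been known only for $n$ large in terms of the mirror weights, when typical loops are microscopic. We fix any integer $n\ge9$ and treat the symmetric model at all sufficiently small mirror densities. This is the weak coupling regime, where the conjecture is a loop version of Polyakov's prediction for the $O(n)$ sigma model.

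For limits of infinitely tall cylinders we prove that the height of a loop has an exponential tail, that its diameter has a stretched exponential tail, and that translation symmetry is broken. At low density we also prove that loops are finite, with polynomial tail bounds, for every integer $n\ge2$.

We use neither the FKG inequality nor integrability. The main new tool is a Gaussian domination bound which needs only the axis reflections and a finite-size condition on the transfer matrix.
\end{abstract}

\tableofcontents

\part{Introduction, results and background}

\section{Introduction and results}

Our subject is the size of loops in the Lorentz mirror model with loop weight $n$. Every vertex of the square lattice carries a north-west mirror, a north-east mirror, or no mirror. Light travels along the edges, turns at mirrors and goes straight at the other vertices, so the edges are partitioned into loops which may cross. In the symmetric model each mirror has weight $p\in(0,\frac12)$. On the torus with $L$ columns and $M$ rows, both always even, a configuration $m$ with $l(m)$ loops has probability
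\[
\mu_{L,M}[m]=Z_{L,M}^{-1}\;p^{\#\text{mirrors}}\,(1-2p)^{\#\text{empty vertices}}\;n^{l(m)} .
\]

Ryan \cite{Ry} conjectured that for all mirror weights the probability that two edges lie on one loop decays exponentially if $n>2$, and polynomially if $1\le n\le2$. In the symmetric case he proved polynomial decay for $n=2$ and $p\ge\frac13$. Without crossings the model is critical FK percolation, and the dichotomy is proved in \cite{DST,DGHMT}. With crossings, the results for $n>2$ are perturbative in $1/n$. Chayes, Pryadko and Shtengel \cite{CPS} obtained exponential decay for intersecting loop models with large $n$. Bj\"ornberg and Ryan \cite{BR}, building on \cite{DPSS}, obtained exponential decay and dimerisation in the continuous-time version of the model and stated the analogue for mirrors. Their threshold for $n$ diverges as crossings become dominant.

The regime of fixed $n$ and small $p$ is of a different nature. A ray runs straight for about $1/p$ steps, and no configuration of short loops dominates. The model is expected to be described by the $O(n)$ sigma model \cite{JRS,NSSO} at inverse temperature of order $1/p$. By Polyakov's argument \cite{Po}, a mass should then appear only at lengths exponentially large in $1/p$.

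For the classical $O(n)$ ferromagnet, Polyakov's prediction was recently proved by OpenAI \cite{OAI} and by Ding, Huang and Yang \cite{DHY}; see also the short proof of Li \cite{Li}. These proofs use the ferromagnetic spin measure, and no such representation of the mirror model is known. The outcome is also different, since the mirror model breaks translation symmetry. The diagonal reflections are of no help either. They are reflection positive when $p\ge\frac13$, which corresponds to the range $u\le\frac12$ in \cite{Ue}, but for $p<\frac13$ the vertex weight is not a positive semidefinite matrix across the diagonal.

\subsection{Results for the mirror model}

A \emph{cylinder limit} is a measure on mirror configurations of $\ZZ^2$ obtained from $\mu_{L,M}$ by letting $M\to\infty$ and then $L\to\infty$, along subsequences. This is the order of limits which corresponds to a ground state. Write $\gamma_e$ for the loop or infinite path through the edge $e$, and call its vertical extent its height. As in \cite{Ry}, a measure is \emph{Gibbs} if, given the mirrors outside a finite set $V$, the law in $V$ is proportional to the product of the mirror weights times $n$ to the number of loops and paths meeting $V$.

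\begin{theorem}\label{thm:main}
Let $n\ge9$ be an integer. There is $p_0=p_0(n)>0$ such that the following holds for all $p\in(0,p_0]$ and every cylinder limit $\mu$.
\begin{enumerate}
\item There are $c,C\in(0,\infty)$, depending on $n$ and $p$, such that for all edges $e$ and all $D\ge1$,
\[
\mu[\operatorname{height}(\gamma_e)\ge D]\le Ce^{-cD},\qquad \mu[\diam(\gamma_e)\ge D]\le Ce^{-c\sqrt D}.
\]
In particular $\mu[e\leftrightarrow e+x]\le C\exp(-c\max\{|x_1|^{1/2},|x_2|\})$ for $x\in\ZZ^2$.
\item We have $\mu=\frac12(\mu^\bullet+\mu^\circ)$, where $\mu^\bullet$ and $\mu^\circ$ are mutually singular Gibbs measures which are exchanged by each unit translation.
\end{enumerate}
\end{theorem}

The smallness of $p$ is used only once. Put
\[
\lambda_L=\lim_{M\to\infty}Z_{L,M}^{1/M},\qquad f=\lim_{L\to\infty}\tfrac1L\log\lambda_L,\qquad \kappa(L)=\log\lambda_L-Lf .
\]
We will see that $\kappa$ is non-negative and non-increasing. Consider the condition
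\begin{equation}\label{eq:crit}
\kappa(L)\le10^{-3}\quad\text{for some even }L .
\end{equation}

\begin{theorem}\label{thm:crit}
Let $n\ge2$ be an integer and $p\in(0,\frac12)$.
\begin{enumerate}
\item Condition \eqref{eq:crit} holds if $p$ is small enough in terms of $n$.
\item Under \eqref{eq:crit}, there are $\eta,C>0$ such that $\mu[\diam(\gamma_e)\ge D]\le CD^{-\eta}$ for every cylinder limit $\mu$. In particular there are no infinite paths.
\item Under \eqref{eq:crit}, if $n\ge9$ then both conclusions of Theorem \ref{thm:main} hold.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove the whole conjecture. We expect \eqref{eq:crit} for every $p$, but verify it only for small $p$. The cases $2<n<9$, non-integer $n$ and unequal mirror weights remain open. Our bounds concern cylinder limits rather than all Gibbs measures, and in the horizontal direction they are only stretched exponential. The proof gives no estimate for the rate $c$.
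\end{remark}

\subsubsection{Proof ideas}

Give each loop one of $n$ labels, two of which are its orientations. The oriented loops form a divergence-free flow. As in \cite{vEL,Ry}, the flux of this flow is a sum of contributions from loops which are independent given the mirrors.

The first step is a Gaussian bound on the Laplace transform of the flux, in the spirit of \cite{FSS}. An entropic version of the forward-backward decomposition of Lyons and Zheng \cite{LZ} shows that a large response to a field forces a large variance along a row. Reading the torus by columns, such a variance requires information to travel far along the row, and the available information is bounded by $\kappa$. Under \eqref{eq:crit} these two facts are incompatible. Cutting loops open, in a variant of the argument of McBryan and Spencer \cite{MS}, then gives crossing estimates at all scales. (Complex rotations are also used to count large loops in \cite{DHY}.)

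Next, as in \cite{Li}, we show that an extremal stiffness $\rho$ vanishes. Ours is the best constant in the Gaussian bound at large scales. If $\rho>0$, we construct a state whose flux variance attains $\rho$. Orienting all large loops costs little entropy and multiplies their share of the variance by $n/2$, so this share must be small. But a loop of moderate flux, which is oriented only with probability $2/n$, has a Laplace transform \emph{larger} than the Gaussian one when $n$ is big enough. For $n\ge9$ this contradicts the Gaussian bound.

Finally $\rho=0$ starts a renormalisation inequality for vertical crossings. Symmetry breaking follows from a parity argument of the kind introduced by Aizenman and Nachtergaele \cite{AN}.

\subsection{Organisation of the paper}

Section \ref{sec:norms} sets up two norms given by reflections. In Part \ref{part:two} we prove Gaussian domination (Section \ref{sec:gauss}) and the crossing estimates (Section \ref{sec:cross}). In Part \ref{part:three} we prove that $\rho=0$ (Section \ref{sec:rho}) and deduce the mass gap (Section \ref{sec:gap}).

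Constants $c,C$ may depend on $n$ and $p$. Distances are in the supremum norm, and a dyadic number is a power of $2$.

\section{Colours and reflections}\label{sec:norms}

\subsection{Definitions}

The colours are $+,-,3,\dots,n$. On a half-edge, $+$ is an arrow pointing right or up, and $-$ is the opposite arrow. A \emph{configuration} consists of mirrors and of colours on half-edges. Two half-edges joined at a vertex must carry either the same colour from $\{3,\dots,n\}$ or arrows continuing one another. The weight of a configuration is the product of its mirror weights.

An edge is \emph{cut} if its halves have different colours. No edge is cut unless we say so. Each loop then has $n$ colourings, and summing over colours gives back the mirror model.

The flux on a half-edge is $1$, $-1$ or $0$ according as its colour is $+$, $-$ or neither. Let $j_v$ be the mean flux on the two horizontal half-edges at $v$. For a field $A$ on vertices put
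\[
X(A)=\sum_vA_vj_v,\qquad |A|^2=\sum_vA_v^2,
\]
and write $X(D)=X(\one_D)$ for a set $D$. Let $X_\gamma(A)$ be the contribution of a loop $\gamma$ with a fixed reference orientation. On a torus,
\begin{equation}\label{eq:g}
\EE[e^{X(A)}\mid m]=\exp\sum_\gamma g(X_\gamma(A)),\qquad g(u)=\log\frac{n-2+2\cosh u}{n}\ \ge0 .
\end{equation}

By a \emph{reflection} we mean reflection in a horizontal or vertical line followed by reversal of all arrows. It preserves weights, since the model is symmetric. It also preserves the colours of edges perpendicular to the line. Thus reflection in a vertical line preserves $j$, and reflection in a horizontal line changes its sign. The row transfer matrix $T_L$ is symmetric of size $n^L$, with non-negative entries and norm $\lambda_L$, and $Z_{L,M}=\Tr T_L^M=\Tr T_M^L$.

Let $B$ be a rectangle of $k\times h$ vertices, together with their half-edges. Its mirrors split it into closed loops and arcs ending on the boundary, which we call the \emph{trajectories} of $B$. Let $F\ge0$ be a function of the configuration in $B$. We allow $F$ to charge configurations with cuts at edges inside $B$; a function defined without reference to cuts is zero on these.

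Let $T_L(F)$ be the transfer matrix of the band of $h$ rows and circumference $L$ which contains $B$, with $F$ inserted. Let $Z_{L,M}(F)$ be the partition function of a torus tiled by reflected copies of $B$, each carrying $F$. We define
\[
\|F\|_L=\frac{\|T_L(F)\|}{\lambda_L^h},\qquad \|F\|=\limsup_{L\to\infty}\|F\|_L,\qquad z(F)=e^{-khf}\lim_{L,M\to\infty}Z_{L,M}(F)^{kh/LM}.
\]

\subsection{Basic properties}

The following facts are standard consequences of reflection positivity \cite{FILS}.

\begin{lemma}\label{lem:norms}
\begin{enumerate}
\item The limits defining $f$ and $z$ exist. The transfer matrix of a band filled with $L/k$ reflected copies of $F$ has norm at least $(e^{khf}z(F))^{L/k}$, and this is its exponential growth rate. The function $\kappa$ is non-negative and non-increasing.
\item Both $z$ and $\|\cdot\|$ are monotone and subadditive, satisfy H\"older's inequality, and equal $1$ at $F=1$. Both are submultiplicative when $B$ is split by a horizontal line, and so is $z$ for a vertical line.
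\item We have $\|F\|\le z(F)$. If $F$ depends only on mirrors, then $\mu[F]\le\|F\|$ for every cylinder limit $\mu$.
\item If $\pi$ is a finitely supported or Gaussian law on fields in $B$, then for $\mathsf N=z$ and for $\mathsf N=\|\cdot\|$,
\[
\mathsf N\Big(\int\exp\sum_{\gamma\subset B}g(X_\gamma(A))\,\mathrm d\pi(A)\Big)\le\mathsf N\Big(\int e^{X(A)}\mathrm d\pi(A)\Big)\le\int\mathsf N(e^{X(A)})\,\mathrm d\pi(A),
\]
where the sum is over closed loops.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O_L$ and $O'_M$ be the matrices of a filled horizontal and a filled vertical band. Then $Z_{L,M}(F)=\Tr(O_LO_L^*)^{M/2h}=\Tr(O'_MO_M'^*)^{L/2k}$. With $a_L=\frac1{hL}\log\|O_L\|$ and $b_M=\frac1{kM}\log\|O_M'\|$ we get
\[
\max\{a_L,b_M\}\le\frac{\log Z_{L,M}(F)}{LM}\le\min\Big\{a_L+\frac{\log n}M,\ b_M+\frac{\log n}L\Big\}.
\]
So $a_L$ and $b_M$ have a common limit, which is at most $a_L$. Also $Z_{L+2,M}\le\lambda_M^2Z_{L,M}$ gives $\kappa(L+2)\le\kappa(L)$. This proves part 1.

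Both norms are growth rates of sums of non-negative terms on tori, which gives monotonicity and H\"older's inequality. Submultiplicativity, and subadditivity of $\|\cdot\|$, come from the operator norm. H\"older's inequality for Schatten norms, used in both directions, shows that a torus with $N$ tiles carrying $F_1,\dots,F_N$ has partition function at most $\prod_iZ_{L,M}(F_i)^{1/N}$. Expanding a sum then shows that $z$ is subadditive.

For part 3 we may take $k$ even. Stack reflected copies of the band defining $T_L(F)$ and read the torus by columns. Its partition function is at least $\|T_L(F)\|^{M/h}$ and at most $\|O'_M\|Z_{L-k,M}$. Hence $\|F\|_L\le z(F)e^{h(\kappa(L-k)-\kappa(L))}$, and the exponent tends to $0$. Moreover $\limsup_M\Tr(T_L(F)T_L^{M-h})/\Tr T_L^M\le\|F\|_L$.

In part 4, the first inequality follows from \eqref{eq:g} on discarding the loops which lie in no single copy of $B$. The second is subadditivity in finite volume and dominated convergence.
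\end{proof}

\part{Gaussian domination and polynomial decay}\label{part:two}

\section{Gaussian domination}\label{sec:gauss}

A \emph{domino} is a pair of vertically adjacent vertices. We call a field \emph{paired} if $A_{(x,y)}=A_{(x,y+1)}$ for all $x$ and all $y$ of one parity. The aim of this section is the following proposition, together with part 1 of Theorem \ref{thm:crit}.

\begin{proposition}\label{prop:gauss}
Assume \eqref{eq:crit}. There is $\Gamma\in[1,\infty)$ such that $z(e^{X(A)})\le e^{\Gamma|A|^2}$ for every rectangle and every paired field $A$ supported in it.
\end{proposition}

\subsection{Tilted bands}

Consider a band of circumference $L$ and a field $A$ on it which is the same in every row. Put $X=X(A)$. Choose non-negative unit vectors $\psi,\phi$ with $\langle\psi,T_L(e^X)\phi\rangle=\|T_L(e^X)\|$. The \emph{tilted measure} $\nu$ gives a configuration with bottom colours $\xi$ and top colours $\xi'$ a probability proportional to its weight times $\psi(\xi)e^X\phi(\xi')$. Under $\nu$, $\xi$ and $\xi'$ have laws $\psi^2$ and $\phi^2$. Set
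\[
\Psi=\log\|e^X\|_L,\qquad H=\nu[X]-\Psi .
\]
Since $\nu[e^{G-X}]\le\|e^G\|_L/\|e^X\|_L$, Jensen's inequality gives
\begin{equation}\label{eq:cost}
\nu[G]\le H+\log\|e^G\|_L\qquad\text{for every function $G$ on the band.}
\end{equation}

\begin{lemma}\label{lem:LZ}
Divide the band into $k$ bands of equal height, write $X=X_1+\dots+X_k$ accordingly, and put $Y_i=X_i+X_{i+1}$. For all $t\in\RR$,
\[
\sum_{i=1}^{k-1}\Big(\frac t2\,\nu[Y_i]-\frac{t^2}4\,\nu[Y_i^2]\Big)\le H .
\]
\end{lemma}

\begin{proof}
Let $h$ be the common height, and let $\xi_0,\dots,\xi_k$ be the colours on the dividing lines. Adding the Perron vectors of the irreducible blocks of $T_L$ gives $\Omega>0$ with $T_L\Omega\le\lambda_L\Omega$. For a configuration $\omega$ of $h$ rows with bottom $\xi$ and top $\xi'$, let $P(\xi,\omega)$ be its weight times $\lambda_L^{-h}\Omega(\xi')/\Omega(\xi)$. This is a sub-probability kernel.

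Given $\xi_i$, let $P_i^+$ be the law under $\nu$ of the $h$ rows above, and $P_i^-$ the law of the reflection of the $h$ rows below. Let $D_i^\pm\ge0$ be the mean relative entropy of $P_i^\pm$ with respect to $P(\xi_i,\cdot)$. By the Markov property of $\nu$,
\[
\sum_iD_i^\pm=H\pm\nu\Big[\log\frac{\phi(\xi_k)\Omega(\xi_0)}{\psi(\xi_0)\Omega(\xi_k)}\Big],\qquad\text{so}\qquad\sum_{i=1}^{k-1}(D_i^++D_i^-)\le2H .
\]

Let $u$ be a function of $\omega$, and apply the entropy inequality to $P_i^\pm$ and $\log(1\pm\tanh u)$. Since $\log P[1+\tanh u]+\log P[1-\tanh u]\le0$ and $\log(1\pm\tanh u)\ge\pm u-u^2/2$, we find
\[
\nu\big[P_i^+[u]-P_i^-[u]\big]-\tfrac12\,\nu\big[P_i^+[u^2]+P_i^-[u^2]\big]\le D_i^++D_i^- .
\]
Put $b=\frac12\nu[X_{i+1}-X_i\mid\xi_i]$ and take for $u$ the function $t(X_{i+1}-b)$. Under $P_i^-$ it becomes $-t(X_i+b)$. Given $\xi_i$, the variables $X_{i+1}-b$ and $X_i+b$ are independent with equal means, so their second moments add up to at most $\nu[Y_i^2]$. Hence $t\nu[Y_i]-\frac{t^2}2\nu[Y_i^2]\le D_i^++D_i^-$, and we sum over $i$.
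\end{proof}

\subsection{Proof of Gaussian domination}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Define $\Phi$ by $z(e^{sX(D)})=e^{2\Phi(s)}$, where the rectangle $D$ is a domino. Then $\Phi$ is even and convex, and $0\le\Phi(s)\le|s|$. By submultiplicativity it suffices to bound $\Phi(s)/s^2$.

Suppose it is unbounded. Then along a sequence $s\downarrow0$ we have
\[
\Gamma_s:=\frac{\Phi(s)}{s^2}=\max_{t\ge s}\frac{\Phi(t)}{t^2}\to\infty,\qquad\text{and so}\qquad\Phi(t)\le\Gamma_s(t^2+s^2)\ \text{ for all }t .
\]
Fix $r_0$ with $\kappa(2r_0)\le10^{-3}$. Choose even $r\to\infty$ so that $\delta:=r\Phi(s)\to1/200$.

Take the $r\times M$ torus with $4\mid M$, and put on its rows the field $s,s,-s,-s,\dots$. Write $\EE$ for expectation in this field. Let $J_{x,y}$ be the mean of $j$ over the $y$-th domino of column $x$, and let $J_x=J_{x,1}$. By reflection, the second moments below do not depend on $y$. We bound $\EE[(\sum_xJ_x)^2]$ from both sides.

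\medskip\noindent\emph{Lower bound.} Let $O$ be the transfer matrix of the first two rows. The partition function is $\Tr(OO^*)^{M/4}$, and the top eigenspace of $OO^*$ has an orthonormal basis of non-negative vectors. So as $M\to\infty$ the law of these two rows converges to a mixture of tilted measures. They have $\Psi\ge2\delta-2\kappa(r)$, by part 1 of Lemma \ref{lem:norms}. Lemma \ref{lem:LZ} with $k=t=2$ says that $\Psi\le\nu[X^2]$. Therefore
\begin{equation}\label{eq:lower}
2\delta-2\kappa(r)\le4s^2\lim_{M\to\infty}\EE\Big[\Big(\sum_xJ_x\Big)^2\Big].
\end{equation}

\noindent\emph{Upper bound.} Let $a=(a_1,\dots,a_M)$ be constant on our dominoes, and let $K_a$ be $e^{-Mf}$ times the transfer matrix of a column with field $a$. It is symmetric. Reading $\Tr K_a^L$ by rows and letting $L\to\infty$ gives
\begin{equation}\label{eq:col}
\log\|K_a\|\le\sum_{i=1}^M\Phi(a_i)+\log n .
\end{equation}
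Write $K$ for the matrix of our periodic field. Then $\Tr K^r\ge1$ by \eqref{eq:g}, and $\log\Tr K^{2r_0}\le M(\kappa(2r_0)+2r_0s)+o(M)$.

Let $\sigma,\sigma'$ be the colours on the horizontal edges just left of column $1$ and just right of column $r/2$. Their law is $K^{r/2}(\sigma,\sigma')^2/\Tr K^r$. Hence
\[
\Xi=\frac{\|K^{r_0}\one_\sigma\|\,\|K^{r_0}\one_{\sigma'}\|}{K^{r/2}(\sigma,\sigma')}\qquad\text{satisfies}\qquad\EE[\log\Xi]\le\tfrac12\log\EE[\Xi^2]\le\log\Tr K^{2r_0}.
\]
Put $\bar J_{x,y}=\EE[J_{x,y}\mid\sigma,\sigma']$ and $I=\{r_0+1,\dots,r/2-r_0\}$. Let $A'$ equal $\bar J_{x,y}/4\Gamma_s$ on the domino $(x,y)$ if $x\in I$, and $0$ elsewhere. Then $\EE[e^{X(A')}\mid\sigma,\sigma']$ is at most $\Xi$ times the product of the norms of the modified columns. Jensen's inequality, \eqref{eq:col} and the bound $\Phi(\pm s+t)\le\Gamma_s(2t^2+3s^2)$ give
\[
\sum_{x\in I,\,y}\frac{\bar J_{x,y}^2}{2\Gamma_s}\le\log\Xi+\sum_{x\in I,\,y}\frac{\bar J_{x,y}^2}{4\Gamma_s}+\tfrac32\delta M+r\log n .
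\]
Taking expectations,
\[
\limsup_{M\to\infty}\sum_{x\in I}\EE[\bar J_x^2]\le8\Gamma_s\big(\kappa(2r_0)+2r_0s+\tfrac32\delta\big).
\]
Given $(\sigma,\sigma')$, the two halves of the torus are independent, and their laws are reflections of each other. So $\EE[J_0J_{x+x'-1}]=\EE[\bar J_x\bar J_{x'}]$. Use this with $x'\in\{x,x+1\}$ for all distances above $2r_0$, and use $|J|\le1$ for the others. We obtain
\[
\EE\Big[\Big(\sum_xJ_x\Big)^2\Big]\le r\Big(4r_0+1+4\sum_{x\in I}\EE[\bar J_x^2]\Big).
\]

Insert the last two bounds in \eqref{eq:lower} and recall that $rs^2=\delta/\Gamma_s$. As $s\to0$,
\[
2\delta-2\cdot10^{-3}\le128\,\delta\,(10^{-3}+\tfrac32\delta)+o(1).
\]
In the limit this reads $0.008\le0.00544$, a contradiction.
\end{proof}

\subsection{The finite-size condition at low density}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:crit}]
Since $Z_{L,M}\ge1$ we have $f\ge0$. It is therefore enough to find an even $r$ with $\lambda_r\le1+10^{-3}$.

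For this proof only, label loops by $n$ colours without arrows. Let $E^x_{ab}$ be the matrix units on the $x$-th vertical edge, and let $S_x$ be the $n\times n$ matrix with operator entries $E^x_{ab}+E^x_{ba}$. The row transfer matrix is now
\[
\widetilde T_r=\tr\prod_{x=1}^r\big(1+p(S_x-2)\big),
\]
where $\tr$ is over the horizontal colour. It is symmetric and $\Tr\widetilde T_r^M=Z_{r,M}$, so its largest eigenvalue is $\lambda_r$.

Fix $t>0$ and an integer $k$, and let $p\to0$ with $r=2k\lfloor t/2kp\rfloor$. Split the row into $k$ equal blocks, and let $\bar S^i$ be the average of $S_x$ over block $i$. In norm,
\[
\widetilde T_r=\tr\prod_{i=1}^k\Big(1+\frac tk(\bar S^i-2)\Big)+O_{n,t}(1/k)+o(1).
\]
The entries of the $\bar S^i$ are bounded and self-adjoint, and commute up to $O(k/r)$. So along a subsequence, their mixed moments in a top eigenvector converge to those of random real symmetric matrices $S^1,\dots,S^k$. These are positive semidefinite with trace $2$, because $\sum_{a,b}u_au_b\bar S^i_{ab}\ge0$ for real $u$ and $\sum_a\bar S^i_{aa}=2$.

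At a further cost $O_{n,t}(1/k)$, replace each factor by $\exp(\frac tk(S^i-2))$. This matrix has norm at most $1$, and its exterior square has norm at most $e^{-2t/k}$. The product therefore has norm at most $1$ and second singular value at most $e^{-t}$. Hence
\[
\limsup_{p\to0}\lambda_r\le1+(n-1)e^{-t}+O_{n,t}(1/k).
\]
Take $t$ large and then $k$ large.
\end{proof}

From now on we assume \eqref{eq:crit}.

\section{Crossing estimates}\label{sec:cross}

Call a trajectory of a square $Q$ of side $r$ \emph{long} if its diameter is at least $r/4$, and let $N(Q)$ be the number of long trajectories. Let $\Arm(r,R)$ be the event that a trajectory of a square of side $R$ joins the concentric square of side $r$ to the boundary. In this section we prove the following.

\begin{proposition}\label{prop:cross}
There are $\eta\in(0,1)$ and $c,C>0$ such that for dyadic $2\le r\le R$:
\begin{enumerate}
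\item $z(2^{N(Q)})\le C$ for a square $Q$ of side $r$;
\item $z(\one_{\Arm(r,R)})\le C(r/R)^\eta$;
\item the event that a trajectory of an $R\times r$ rectangle joins its left and right sides has $z$-norm at most $Ce^{-cR/r}$.
\end{enumerate}
\end{proposition}

By part 3 of Lemma \ref{lem:norms}, the second estimate proves part 2 of Theorem \ref{thm:crit}.

\subsection{Cutting loops}

Mark one edge inside $Q$ on each long trajectory, by a rule depending only on the mirrors in $Q$. Let $\cC_Q$ be the indicator that every cut edge of $Q$ is marked and carries two opposite arrows. Given the mirrors and the set of cuts, a loop with a cut has at most two colourings. Therefore
\begin{equation}\label{eq:cut}
z(\cC_Q)\le z(2^{N(Q)}).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $Q,Q'$ be disjoint squares in a rectangle $B$, and let $N(Q,Q')$ be the number of trajectories of $B$ containing a marked edge of each. Let $Y$ be a linear combination of the fluxes on half-edges of $B\setminus(Q\cup Q')$. Suppose that every oriented path in $B$ from $Q$ to $Q'$ contributes $\pm t$ to $Y$, where $t\ge\log n$. Then for $\mathsf N=z$ and for $\mathsf N=\|\cdot\|$,
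\[
\mathsf N\big(e^{(t-\log n)N(Q,Q')}\big)\le\mathsf N\big(\cC_Q\cC_{Q'}e^Y\big).
\]
\end{lemma}

\begin{proof}
Take one of the tori defining $\mathsf N$ and fix its mirrors. In every copy of $B$, on each trajectory that is counted, choose a segment between a marked edge of $Q$ and one of $Q'$. These segments are disjoint.

On a loop containing some of them, orient each segment and each remaining piece so that it contributes a non-negative amount to the sum of the copies of $Y$. Cuts then occur only at marked edges, and each segment contributes $t$. We have used one colouring in place of $n$, on at most as many loops as there are segments. Every other loop has total weight at least $n$, as in \eqref{eq:g}.
\end{proof}

We often take $Y$ to be a gradient. For a function $\theta$ on faces, let $\bar\theta_v$ be its mean over the four faces at $v$. Let $Y_\theta$ be the sum over edges of the flux times the increment of $\bar\theta$. A path from $u$ to $v$ contributes $\bar\theta_v-\bar\theta_u$. Expanding the increments gives
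\begin{equation}\label{eq:grad}
Y_\theta=\tfrac14\big(X(A^1)+X(A^2)+X^\perp(A^3)+X^\perp(A^4)\big).
\end{equation}
Here $A^1$ and $A^2$ are paired fields of the two parities. On a domino, each equals twice the increment of $\theta$ across the edge joining its two vertices. The last two terms are the analogues rotated by $90^\circ$, to which Proposition \ref{prop:gauss} applies by symmetry.

If a paired field $A$ vanishes within distance $2$ of $Q$ and $Q'$, and these are at distance at least $4$, then $B$ can be split by successive straight lines into dominoes, field-free pieces and two rectangles around $Q$ and $Q'$. So
\begin{equation}\label{eq:split}
z(\cC_Q\cC_{Q'}e^{X(A)})\le z(\cC_Q)z(\cC_{Q'})e^{\Gamma|A|^2}.
\end{equation}

\subsection{Proof of the crossing estimates}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
For part 1 put $a(r)=\log z(2^{N(Q)})$. Let $B$ have side $32r$ with $r\ge16$, and consider the squares of side $r$ in $B$ whose positions are multiples of $r/2$. A long trajectory of $B$ has horizontal or vertical extent at least $8r$. Near each of its two extreme points it has a piece of diameter between $r/4$ and $r/2$, and such a piece lies in one of our squares. Hence $N(B)\le\sum N(Q,Q')$, where the sum is over at most $k=2^{25}$ pairs separated by $r$ columns or by $r$ rows.

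For a pair separated by $r$ columns, let $A=t/r$ on these columns of $B$. A path from $Q$ to $Q'$ contributes $\pm t$ to $X(A)$, and $|A|^2=32t^2$. The other pairs are symmetric. Choose $t=\log n+4k\log2$. Lemma \ref{lem:cut}, \eqref{eq:cut} and H\"older's inequality give
\[
4a(32r)\le\log z(2^{4N(B)})\le32\Gamma t^2+2a(r).
\]
So $a$ is bounded on dyadic numbers.

For part 2 we may assume $R\ge2^{10}r$. Let $Q$ be the central square of side $2r$. On $\Arm(r,R)$ we have $N(Q,Q')\ge1$ for one of a bounded number of squares $Q'$ of side $R/16$ next to the boundary. Let $\theta$ equal $t$ within distance $4r$ of the centre and $0$ beyond distance $R/4$, and let it be affine in the logarithm of the distance in between. Then $|A^i|^2\le Ct^2/\log(R/r)$. By Lemma \ref{lem:cut}, \eqref{eq:grad}, \eqref{eq:split} and part 1,
\[
z(\one_{\Arm(r,R)})\le C\exp\big(-t+Ct^2/\log(R/r)\big).
\]
Take $t=c\log(R/r)$ with $c$ small; the claim is trivial if this is below $\log n$.

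For part 3 we may assume $R/r$ large. Let $Q,Q'$ be the two end squares, and let $A=1/(2\Gamma r)$ between them. Then $t=(R-2r)/(2\Gamma r)$ and $\Gamma|A|^2=t/2$, so the norm is at most $Ce^{-t/2}$.
\end{proof}

\part{The mass gap}\label{part:three}

\section{The stiffness vanishes}\label{sec:rho}

For a finite vector $\alpha=(\alpha_1,\dots,\alpha_a)$ and dyadic $R$, place $a$ squares of side $R$ next to each other in a row. Let $A_{\alpha,R}$ equal $\alpha_i/R$ on the $i$-th square and $0$ elsewhere. The \emph{stiffness} $\rho$ is the least non-negative number such that
\begin{equation}\label{eq:rho}
\limsup_{R\to\infty}\log\|e^{X(A_{\alpha,R})}\|\le\tfrac12\rho|\alpha|^2\qquad\text{for all }\alpha .
\end{equation}
By Proposition \ref{prop:gauss}, $\rho\le2\Gamma$. This section is devoted to the following proposition.

\begin{proposition}\label{prop:rho}
If $n\ge9$ then $\rho=0$.
\end{proposition}

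\subsection{The flux of large loops}

In this subsection all sets are unions of dominoes from one fixed pairing of the rows. The first lemma bounds the flux through a set which is allowed to depend on the configuration.

\begin{lemma}\label{lem:adapt}
Let $D_1,\dots,D_k$ be disjoint subsets of a rectangle $B$, each with $d$ vertices, and let $\cW$ be a family of subsets of $B$. Let $\mathsf Q(D)$ denote either $X(D)^2$ or $\sum_{\gamma\subset B}X_\gamma(D)^2$. Then
\[
G=\max_{W\in\cW}\ \frac1d\sum_i\Big(\frac{\mathsf Q(D_i\cap W)}{4n\Gamma}-|D_i\cap W|\Big)\qquad\text{satisfies}\qquad z(e^G)\le|\cW| .
\]
\end{lemma}

\begin{proof}
By subadditivity we may fix $W$. Let $A=\zeta_i/\sqrt{4\Gamma d}$ on $D_i\cap W$, with independent standard Gaussians $\zeta_i$. The mean of $e^{\Gamma|A|^2}$ is at most $\exp(\sum_i|D_i\cap W|/d)$. The mean of $e^{X(A)}$ is $\exp(\sum_iX(D_i\cap W)^2/8\Gamma d)$. Part 4 of Lemma \ref{lem:norms} gives the first case. The second follows from the same inequality and Jensen's inequality over the colours of the loops in $B$, each of which is oriented with probability $2/n$.
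\end{proof}

Consider a law $\nu$ on an infinite horizontal band or on the plane. We say that it has \emph{cost} $H$ if $\nu[G]\le H+\log\|e^G\|$ for all local functions $G$. If $\nu$ is a law on mirrors only, we ask this for functions of the mirrors.

Let $w\ge4$ and $b\ge2^8$ be dyadic, put $\ell=bw$, and let $\ell'$ be the dyadic number in $[b^{3/4}w,2b^{3/4}w)$. Let $B$ be a rectangle tiled by squares of side $\ell$, and divide it into \emph{cells} of side $\ell'$. Let $W_\ell$ be the union of the cells at which $\Arm(\ell',\ell/2)$ occurs, or whose concentric square of side $\ell/2$ leaves the band. A trajectory which meets $B\setminus W_\ell$ is a closed loop of diameter less than $\ell$.

\begin{lemma}\label{lem:tail}
Let $\nu$ have cost $H$, and let $D_i\subset B$ be disjoint $\ell\times w$ rectangles. Then
\[
\nu\big[|W_\ell|\big]+\nu\Big[\max_{W\subset W_\ell}\sum_i\sum_{\diam\gamma<2\ell}X_\gamma(D_i\cap W)^2\Big]\le C\big(b^{-\eta/4}|B|+H\ell^2+\ell\cdot\operatorname{width}(B)\big),
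\]
where $W$ runs over unions of cells and $\gamma$ over closed loops. On the plane the last term is absent.
\end{lemma}

\begin{proof}
Sort the cells into $(\ell/\ell')^2$ classes by their position modulo $\ell$. Within a class the arm events live in disjoint squares of a grid. If $G$ counts those which occur, then Proposition \ref{prop:cross} gives $\log z(e^G)\le Cb^{-\eta/4}|B|/\ell^2$. Apply the cost inequality, sum over classes and add the boundary cells. This bounds the first term.

By Lemma \ref{lem:adapt}, used in a rectangle large enough to contain the loops, the second term is at most $C\nu[|W_\ell|]+C\ell w(H+|B|/\ell'^2)$. Finally $\ell w/\ell'^2\le b^{-1/2}$.
\end{proof}

\subsection{A state which attains the stiffness}

Let $S=\ZZ\times\{1,\dots,w\}$, and let $\mathcal L_0$ be the set of finite loops whose leftmost vertices lie in column $0$. For a law $\mu_*$ on mirror configurations put
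\[
V_w(\mu_*)=\frac2{nw}\,\mu_*\Big[\sum_{\gamma\in\mathcal L_0}X_\gamma(S)^2\Big].
\]
This is the variance per unit area of the flux along $S$ carried by finite loops.

\begin{lemma}\label{lem:attain}
Let $w\ge4$ be dyadic and $0<\rho'<\rho$. There is a law $\mu_*$ on mirror configurations of $\ZZ^2$ which has cost $0$, is invariant under $\ZZ\times w\ZZ$, and satisfies $V_w(\mu_*)\ge\rho'$.
\end{lemma}

\begin{proof}
Choose $\alpha\neq0$ and a sequence $R\to\infty$ such that $X=X(A_{\alpha,R})$ has $\Psi:=\log\|e^X\|\ge\frac12\rho'|\alpha|^2$. For each $R$ let $\nu$ be a local limit of tilted measures on the band of height $R$, along circumferences which attain $\|e^X\|$. By \eqref{eq:cost} it has cost $H=\nu[X]-\Psi$. Taking $G=2X$ shows that $H\le\nu[X]\le4\Gamma|\alpha|^2$. Below, $C_\alpha$ may depend on $\alpha$, and $o(1)$ refers to $R\to\infty$.

Divide the band into bands of height $w/2$. Let $S_1,S_2,\dots$ be the unions of two consecutive ones, and let $Y=(Y_i)$ be the corresponding vector from Lemma \ref{lem:LZ}. When we need the $S_i$ to be disjoint, we treat even and odd $i$ separately.

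Choose one of the $a$ squares with probability proportional to its $\alpha_i^2$, a uniform column in it, and a uniform strip $S_i$. Translate this column to $0$ and this strip to $S$. Let $\mu_*$ be a subsequential limit of the resulting laws of the mirrors. It has the required invariance. Applying the cost inequality for $\nu$ to a vertical stack of order $R$ translates of $G$ shows that $\mu_*$ has cost $0$.

Apply Lemma \ref{lem:adapt} with $W=B$, first to blocks of size $R\times w/2$ in the two outermost bands and then to all blocks of size $R\times w$. It shows that the outermost bands contribute $o(1)$ to $\nu[X]$. Since $z(e^{G_+})\le2$, it also shows that $\nu[(|Y|^2-C_\alpha)_+]=o(1)$. Lemma \ref{lem:LZ} with $t=1$ therefore gives
\begin{equation}\label{eq:attain}
2\rho'|\alpha|^2\le4\Psi\le\nu\big[\min\{|Y|^2,C_\alpha\}\big]+o(1).
\end{equation}

Fix a small dyadic $\eps$ and a large dyadic $b_0$. Let $B$ be the union of the $a$ squares, and put $W=W_{\eps R}$. Write
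\[
Y=Y^{\rm top}+Y^{\rm med}+Y^{\rm small}.
\]
The first term is the flux through $W$. The second is the flux outside $W$ of loops with diameter at least $b_0w$, and the third is that of the smaller loops.

There are $e^{O(\sqrt R)}$ possibilities for $W$. Lemma \ref{lem:adapt}, with blocks of size $R\times w$, and Lemma \ref{lem:tail} give
\[
\nu[|Y^{\rm top}|^2]\le C_\alpha R^{-2}\nu[|W|]+o(1)\le C_\alpha\eps+o(1).
\]

Given the mirrors, the orientations $o_\gamma\in\{0,\pm1\}$ of closed loops are independent under $\nu$. They have mean $g'(x_\gamma)$ and variance $g''(x_\gamma)$, where $x_\gamma=X_\gamma(A_{\alpha,R})$. Note that $g''\le1$, and hence $g'^2\le2g$. Write $Y_{i,\gamma}=X_\gamma(A_{\alpha,R}\one_{S_i\setminus W})$. By the Cauchy--Schwarz inequality,
\[
\nu\big[|Y^{\rm med}|^2\mid m\big]\le\Big(1+2\sum_{\diam\gamma<\eps R}g(x_\gamma)\Big)\sum_i\ \sum_{b_0w\le\diam\gamma<\eps R}Y_{i,\gamma}^2 .
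\]
By part 4 of Lemma \ref{lem:norms}, the first factor has mean at most $1+2(H+\Psi)\le C_\alpha$.

For the second factor, a loop with diameter in $[\ell,2\ell)$ meets at most three blocks of length $\ell$ in each strip. Its vertices in $B\setminus W$ lie in $W_\ell\setminus W$, which is a union of cells of side $\ell'$. Summing Lemma \ref{lem:tail} over dyadic $\ell$ bounds the mean of the second factor by $C_\alpha(b_0^{-\eta/4}+\eps)$. Thus $|Y^{\rm med}|$ tends to $0$ in probability as $b_0\to\infty$ and $\eps\to0$, uniformly in large $R$.

For the small loops, $x_\gamma$ and $Y_{i,\gamma}$ are $O(1/R)$, and each strip meets $O(R)$ of them inside $B$. So the conditional means contribute $O(1/R)$ to $\nu[|Y^{\rm small}|^2]$, and $g''(x_\gamma)=2/n+o(1)$. Those which do not lie within a single cell of $W_{\eps R}$'s grid contribute $o(1)$. For the others, $Y_{i,\gamma}$ is either $0$ or $X_\gamma(S_i)$ times the local value of the field. There are $2R/w-1$ strips, so
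\[
\nu[|Y^{\rm small}|^2]\le2|\alpha|^2V_w(\mu_*)+o(1).
\]
Insert the three estimates in \eqref{eq:attain}, let $R\to\infty$, and then let $b_0\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{The contradiction}

Suppose that $\rho>0$. For large dyadic $w$ let $\mu_w$ be given by Lemma \ref{lem:attain} with $\rho'=\rho-1/w$. We record how its variance is shared among loops by the measure $\fm_w$ on pairs $(b,u)\in[0,\infty)^2$ defined by
\[
\int F\,\mathrm d\fm_w=\frac2{nw}\,\mu_w\Big[\sum_{\gamma\in\mathcal L_0}X_\gamma(S)^2\,F\Big(\frac{\diam\gamma}w,\frac{|X_\gamma(S)|}w\Big)\Big].
\]

Cost $0$ has two consequences which we use repeatedly. First, $\mu_w[N(Q)]\le C$ for dyadic squares. So the expected number of loops of diameter at least $r$ which meet a square of side $R\ge r$ is at most $C(R/r)^2$. Second, if $z(e^G)\le1$ then $\mu_w[\log(1+e^{G-t})]\le e^{-t}$, so $G$ has an exponential tail. By Lemma \ref{lem:adapt}, for every rectangle $D$ of even height,
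\begin{equation}\label{eq:mom}
\mu_w\Big[\Big(\sum_{\gamma\text{ finite}}X_\gamma(D)^2\Big)^k\Big]\le C_k|D|^k .
\end{equation}

\begin{lemma}\label{lem:limit}
A subsequence of $\fm_w$ converges weakly to a finite measure $\fm$ of mass at least $\rho$. It has no mass on $\{u=0\}$, and for $b_0\ge1$ and integers $k\ge0$,
\begin{equation}\label{eq:m}
\fm[b>b_0]\le Cb_0^{-\eta/4},\qquad\int_{b\le b_0}u^{2k}\,\mathrm d\fm\le C_kb_0^k .
\end{equation}
\end{lemma}

\begin{proof}
Both bounds hold for $\fm_w$, uniformly in $w$. The first is Lemma \ref{lem:tail} on large squares, summed over scales. For the second, take the loops of diameter at most $b_0w$ whose leftmost column lies in a given interval of length $b_0w$. They meet $S$ within a block $D$ of length $2b_0w$, and we apply \eqref{eq:mom} with exponent $k+1$. So the measures are bounded and tight.

A closed loop has zero total horizontal flux. If its diameter is at most $\delta w$ with $\delta<\frac14$, its flux along $S$ is therefore either zero or equal to its flux along the top or bottom $\delta w$ rows of $S$. Applying \eqref{eq:mom} to these rows gives $\fm_w[b\le\delta]\le C\delta$ for large $w$. The bound on the number of loops gives $\fm_w[\delta<b\le b_0,\,u\le\eps]\le C_{\delta,b_0}\eps^2$. Together with the first bound in \eqref{eq:m}, these show that $\fm[u=0]=0$.
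\end{proof}

The exponent $\eta$ may be tiny. The next lemma replaces it by a universal one, and uses only that $n>2$.

\begin{lemma}\label{lem:universal}
We have $\int u^\vartheta\,\mathrm d\fm<\infty$ for all $\vartheta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $a\ge b_0\ge1$ with $a$ an integer, and let $\beta>0$. Divide a square $B$ of side $aw$ into strips $S_1,\dots,S_a$ of height $w$. Put the field $\pm\beta/w$ on each strip, with independent fair signs, and let $e^G$ be the average of $\exp\sum_{\gamma\subset B}g(X_\gamma(A))$ over the signs. By part 4 of Lemma \ref{lem:norms}, submultiplicativity and \eqref{eq:rho},
\[
\mu_w[G]\le\tfrac12\rho\beta^2a^2+o(1)\qquad\text{as }w\to\infty .
\]

On the other hand, $e^G$ is the mean of $\prod_i\cosh(\beta U_i)$ over uniform colours of the loops in $B$, where $U_i=w^{-1}\sum_{\gamma\subset B}o_\gamma X_\gamma(S_i)$. Restrict this mean to the event that all loops of diameter greater than $b_0w$ are oriented. If there are $N$ such loops, the event has probability $(2/n)^N$. Write $\EE'$ for the conditional mean. By Jensen's inequality and $\log\cosh x\ge x^2/2-x^4/12$,
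\[
G\ge\sum_{i=1}^a\Big(\frac{\beta^2}2\EE'[U_i^2]-\frac{\beta^4}{12}\EE'[U_i^4]\Big)-N\log n .
\]
We have $\mu_w[N]\le Ca^2/b_0^2$, and $\mu_w[\EE'[U_i^4]]\le Ca^2$ by \eqref{eq:mom}. A loop of diameter $bw$ fits in $B$ for a proportion at least $1-3(b+1)/a$ of the choices of a strip and of a leftmost column. Dividing by $\beta^2a^2/2$ and letting $w\to\infty$,
\[
\int\Big(1-\frac{3(b+1)}a\Big)_+\Big(1+\big(\tfrac n2-1\big)\one_{b>b_0}\Big)\mathrm d\fm\le\rho+C\beta^2a+\frac C{\beta^2b_0^2}.
\]
Since $\fm$ has mass at least $\rho$ and $n>2$, the choice $\beta^2=1/(b_0\sqrt a)$ gives
\[
\fm[b>b_0]\le C\int\min\Big\{1,\frac{b+1}a\Big\}\,\mathrm d\fm+\frac{C\sqrt a}{b_0}.
\]

Suppose that $\fm[b>b_0]=O(b_0^{-x})$ for some $x\in(0,\frac12)$. Then the integral is $O(a^{-x})$, and $a=\lceil b_0^{2/(1+2x)}\rceil$ improves the exponent to $2x/(1+2x)$. Starting from \eqref{eq:m} and iterating, we obtain every exponent $x<\frac12$. Finally, by \eqref{eq:m},
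\[
\fm[u>t]\le\fm[b>b_0]+C_kb_0^kt^{-2k}.
\]
Take $b_0=t^{2-\eps}$ with $\eps$ small, and then $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rho}]
Suppose that $\rho>0$ and let $\fm$ be as above. Put the field $s/w$ on a piece of $S$ of length $aw$, and let $G=\sum_{\gamma\subset B}g(X_\gamma(A))$ for a tall rectangle $B$ around it. As before $\mu_w[G]\le\frac12\rho s^2a+o(1)$. Letting $w\to\infty$, and then letting $a$ and the height of $B$ in units of $w$ tend to infinity, we get
\[
\int\frac{n\,g(su)}{u^2}\,\mathrm d\fm\le\rho s^2\le\int s^2\,\mathrm d\fm\qquad\text{for all }s>0 .
\]
Subtract the right side, multiply by $s^{-3-\vartheta}$ with $\vartheta\in(0,1)$, and integrate in $s$. By Lemma \ref{lem:universal} we may use Fubini's theorem, which gives
\[
I(\vartheta)\int u^\vartheta\,\mathrm d\fm\le0,\qquad I(\vartheta)=\int_0^\infty\frac{n\,g(u)-u^2}{u^{3+\vartheta}}\,\mathrm du .
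\]
By Lemma \ref{lem:limit} the integral of $u^\vartheta$ is positive. Letting $\vartheta\uparrow1$, we conclude that $I(1)\le0$.

We now show that $I(1)>0$ for $n\ge9$. As $n\,g(u)=n\log(1+(2\cosh u-2)/n)$ increases with $n$, it suffices to take $n=9$. Define $y>0$ by $\cosh(\pi y)=7/2$, so that $0.375<y^2<0.376$. Hadamard's factorisation gives
\[
\frac{7+2\cosh u}9=\prod_\zeta\Big(1+\frac{u^2}{\zeta^2}\Big),\qquad\zeta=\pi(k\pm iy),\quad k=1,3,5,\dots,
\]
and in particular $\sum_\zeta\zeta^{-2}=1/9$. For $\operatorname{Re}\zeta>0$ we have
\[
\int_0^\infty\Big(\log\Big(1+\frac{u^2}{\zeta^2}\Big)-\frac{u^2}{\zeta^2}\Big)\frac{\mathrm du}{u^4}=-\frac{\pi}{3\zeta^3},
\]
by parts for real $\zeta$ and then by analytic continuation. Hence
\[
I(1)=-\frac6{\pi^2}\sum_{k\text{ odd}}\frac{k(k^2-3y^2)}{(k^2+y^2)^3}.
\]
The term $k=1$ is below $-0.047$ and the term $k=3$ is below $0.029$. The others add up to at most $5^{-3}+7^{-3}+\dots<0.015$. So $I(1)>0$, which is the desired contradiction.
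\end{proof}

\section{Exponential decay and symmetry breaking}\label{sec:gap}

In this section we finish the proof of Theorem \ref{thm:crit}, and with it that of Theorem \ref{thm:main}. We assume \eqref{eq:crit} and $n\ge9$, so that $\rho=0$.

\subsection{An initial estimate}

For dyadic $\Lambda$ and $R$, let $B$ be a rectangle of width $4\Lambda R$ and height $4\Lambda^2R$. Let $E_{\Lambda,R}$ be the event that a trajectory of $B$ joins the central square of side $R$ to the boundary.

\begin{lemma}\label{lem:start}
For large $\Lambda$ we have $\limsup_{R\to\infty}\|\one_{E_{\Lambda,R}}\|\le C\Lambda^2e^{-\sqrt\Lambda}$.
\end{lemma}

\begin{proof}
Let $Q$ be the central square of side $2R$. On $E_{\Lambda,R}$ we have $N(Q,Q')\ge1$ for one of $C\Lambda^2$ squares $Q'$ of side $R$ next to the boundary. Fix a smooth $\varphi$ which is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. With the origin at the centre of $B$, put
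\[
\theta(x,y)=\sqrt\Lambda\;\varphi\Big(\frac x{\Lambda R}\Big)\varphi\Big(\frac y{\Lambda^2R}\Big).
\]
By Lemma \ref{lem:cut} it suffices to bound $\limsup_R\|\cC_Q\cC_{Q'}e^{Y_\theta}\|$ uniformly in $\Lambda$. By H\"older's inequality we may treat the four terms of \eqref{eq:grad} separately. The fields $A^3,A^4$ are $O(\Lambda^{-3/2}/R)$ on $O(\Lambda^3R^2)$ vertices, so \eqref{eq:split} deals with them.

For $i=1,2$, take a grid of squares of side $R$ compatible with the pairing of $A^i$. It is the standard grid, shifted by at most one row. On each square let $A'$ be the value of $2\partial_x\theta$ at the centre of the unshifted square. Then set $A'=0$ on the boundedly many bands of the grid which come within distance $R$ of $Q$ or $Q'$.

On these bands $A^i=O(\Lambda^{-1/2}/R)$, on $O(\Lambda R^2)$ vertices. Elsewhere $A^i-A'=O(\Lambda^{-3/2}/R)$. So $|A^i-A'|^2\le C$, and \eqref{eq:split} gives
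\[
\|\cC_Q\cC_{Q'}e^{X(A^i)}\|^2\le z\big(\cC_Q\cC_{Q'}e^{2X(A^i-A')}\big)\,\|\cC_Q\cC_{Q'}e^{2X(A')}\|\le C\,\|\cC_Q\cC_{Q'}e^{2X(A')}\| .
\]
Split the last norm along horizontal lines. The bands around $Q$ and $Q'$ carry no field and contribute at most $C$. On every other band, $2A'$ has the form $A_{\alpha,R}$ with $\alpha$ independent of $R$. Since $\rho=0$, each of these contributes at most $1+o(1)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of part 3 of Theorem \ref{thm:crit}]
Let $h_k=2^k\cdot8\Lambda^2R$ and $w_k=4^k\omega h_k$, with $\omega$ dyadic. Let $u_k$ be the norm $\|\cdot\|$ of the event that a trajectory of a $w_k\times h_k$ rectangle joins its bottom to its top. For $k=0$ such a trajectory meets the middle line, so one of $8\omega\Lambda^2$ translates of $E_{\Lambda,R}$ occurs. By Lemma \ref{lem:start}, for any given $\omega$ we can make $u_0$ as small as we like by choosing $\Lambda$ and then $R$ large.

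A vertical crossing at level $k+1$ contains vertical crossings of the lower and upper halves, each of size $8w_k\times h_k$. If a crossing of a half has horizontal extent at most $w_k/2$, it stays in one of $15$ rectangles of width $w_k$. Otherwise it crosses one of $32$ rectangles of width $w_k/4$ from left to right. Submultiplicativity and part 3 of Proposition \ref{prop:cross} give
\[
u_{k+1}\le\big(15u_k+Ce^{-c4^k\omega}\big)^2 .
\]
Choose $\omega$ so that $Ce^{-c4^k\omega}\le15\cdot10^{-3}e^{-2^k}$ for all $k\ge0$, and then arrange that $u_0\le10^{-3}e^{-1}$. By induction $u_k\le10^{-3}e^{-2^k}$.

Let $\mu$ be a cylinder limit. If $\gamma_e$ has height at least $4h_k$, it leaves the $w_k\times2h_k$ rectangle centred at $e$. Before doing so it crosses the upper or lower half vertically, or the left or right half horizontally. By part 3 of Lemma \ref{lem:norms} this has probability at most $Ce^{-c2^k}$, which is the bound on the height.

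If $\gamma_e$ has diameter at least $D$ and height less than $\sqrt D$, it crosses from left to right one of two fixed rectangles with aspect ratio of order $\sqrt D$. Part 3 of Proposition \ref{prop:cross} then gives the bound on the diameter.

It remains to decompose $\mu$. A loop with odd winding number around a face must cross the horizontal line through that face on both sides of it. By the bound on the diameter and the Borel--Cantelli lemma, each face almost surely has finitely many such loops. Call a face even or odd according to their number.

Every edge lies on exactly one loop, so adjacent faces have opposite parity. In the chessboard colouring of the faces, either all black faces are even or all white faces are. A unit translation exchanges these two events and preserves $\mu$, so each has probability $\frac12$. Let $\mu^\bullet$ and $\mu^\circ$ be the two conditional measures.

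On a torus, the conditional law in a finite set $V$ depends on the outside only through the way it pairs the boundary edges of $V$. Since all loops are finite under $\mu$, this pairing is determined in a bounded region with probability close to $1$. Hence $\mu$ is Gibbs. Changing finitely many mirrors alters only finitely many finite loops, which do not wind around distant faces. So the two events are unaffected by such changes, and $\mu^\bullet$ and $\mu^\circ$ are Gibbs as well.
\end{proof}

\end{document}
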